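\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sig}{\mathsf{sig}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathbf{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{String kernels in compressed time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
String kernels compare sequences through the frequencies of their substrings. On repetitive data they can be evaluated in little space, but the general algorithms still take time proportional to the length $n$ of the sequences. We show that the $k$-mer kernel for any $k$, the substring kernel, length-weighted kernels, the minimal absent words kernel, and kernels with Markovian corrections can be computed deterministically in $O(g\,\mathrm{polylog}\,n)$ time, where $g$ is the size of a grammar or of the LZ77 parse of the input. Integer statistics are exact, and the others are obtained to $B$ bits at a cost polynomial in $B$. These results follow from a representation theorem: the generating polynomial of the lengths and frequencies of all substrings and minimal absent words has a monotone arithmetic circuit of size near-linear in $g$. We also prove hardness results for three related tasks.
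\end{abstract}

\section{Introduction}

A \emph{string kernel} maps two strings $T^1$ and $T^2$, of total length $n$, to two \emph{composition vectors}, and it compares the vectors without writing them down. The vectors have one component for each string $W$ in some family. This component depends on the number of occurrences of $W$, and possibly on $|W|$ and on the frequencies of substrings of $W$. The usual comparison is the cosine $\kappa=N/\sqrt{D^1D^2}$, where $N$ is the inner product of the vectors and $D^1,D^2$ are their squared norms. Belazzougui and Cunial \cite{BC} showed that a single traversal of the suffix-link tree, driven by the Burrows-Wheeler transform (BWT), evaluates a large family of kernels in small space, and the whole computation can be done in deterministic $O(n)$ time \cite{BCKM}. However, the largest inputs, such as collections of genomes of one species, are so repetitive that they are generated by grammars of size $g\ll n$. Can kernels be computed in $\Ot(g)=O(g\,\mathrm{polylog}\,n)$ time and space?

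The difficulty lies in the time. The traversal can be run in $O(r)$ words \cite{NT,KI}, where $r=\Ot(g)$ is the number of runs in the BWT \cite{KK20}, but it visits up to $\Theta(n)$ nodes. Visiting only the maximal repeats \cite{TAI} does not help in the worst case, since even a unary string has $\Theta(n)$ of them. The closest earlier work is by Goto et al.\ \cite{Goto}, who compute $k$-mer frequencies and the $k$-mer kernel from a grammar in $O(kg)$ time (see also \cite{Goto2,BCG}). That bound is near-linear only for polylogarithmic $k$, and it does not cover kernels that sum over all lengths. Indexes that are built in compressed time \cite{KK23} answer queries about one substring at a time. The $r$ irreducible LCP values determine how many distinct substrings there are of each length (see e.g.\ \cite{Fischer}), but such counts ignore frequencies, and several frequency queries on grammars are conditionally hard \cite{DK}.

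We answer the question positively. Given grammars of total size $g$ on an integer alphabet, we compute in deterministic $\Ot(g)$ time the $k$-mer kernel for an arbitrary $k$, the substring kernel, its versions with polynomial and exponential length weights, the minimal absent words kernel, and the kernel with Markovian corrections. These are the five families announced in \cite{BC}, and the kernels on all substrings can be restricted to any range of lengths. The same bound holds for the $k$-th order entropy, for any row of the $k$-mer profile, and for the Hellinger, $\chi^2$ and Jensen-Shannon measures on all substrings. Integer quantities are exact, and real quantities are computed with error $2^{-B}$ in $g\cdot\poly(\log n,B)$ time. To our knowledge, no $\Ot(g)$ bound has been published for any of these kernels. We do not optimize the logarithmic factors, so the linear-time algorithms remain faster on incompressible strings.

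Two theorems support these results. Theorem \ref{thm:main} concerns the polynomial that has one summand for each distinct substring and minimal absent word, with lengths and frequencies as exponents. There can be $\Omega(n^2)$ summands, yet \emph{the polynomial is computed by $\Ot(g)$ additions and multiplications}. Theorem \ref{thm:smooth} uses this circuit to sum any function of lengths and frequencies that is well approximated by polynomials at every scale, such as a ratio or a logarithm. We also show where the approach stops. Computing exact $k$-mer inner products for many values of $k$ at once, and computing the exact Manhattan distance on all substrings, are both as hard as 3SUM. The statistic $D_2^*$, which weights a string by its characters, is $\#\mathrm{P}$-hard. We do not otherwise treat weights that depend on characters.

Several of our tools are known. We use the recompression of Je\.z \cite{Jez}, and our cores are a variant of the popped sequences of I \cite{I}. Splitting substrings at anchors and pairing the heavy paths of two tries is a technique from work on longest common substrings \cite{GGN,CGP}, and periodic strings are commonly handled apart, as in \cite{KK23}. Lemma \ref{lem:tree} is Bentley's sweep \cite{Bentley} with path copying \cite{DSST}. Theorem \ref{thm:smooth} is inspired by approximation with exponential sums \cite{BM}.

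\section{Preliminaries}

\subsection{Strings and grammars}

Let $T^1$ and $T^2$ be nonempty strings on alphabet $\Sigma=[1..\sigma]$. Following \cite{BC} we count a terminator in their lengths, so $n_c=|T^c|+1$ for $c\in\{1,2\}$ and $n=n_1+n_2$. We assume $\sigma\le n^{O(1)}$ and a RAM with words of $\Theta(\log n)$ bits. Let $f_c(W)$ be the number of possibly overlapping occurrences of $W$ in $T^c$, with $f_c(\varepsilon)=n_c$, and let $f(W)=(f_1(W),f_2(W))$. We say that $W$ \emph{occurs} if $f(W)\ne(0,0)$. A string is a \emph{minimal absent word} of $T^c$ if it does not occur in $T^c$ but all its proper substrings do.

A \emph{grammar} for a string is a context-free grammar that generates only that string, and its size is the total length of its right-hand sides. Throughout the paper, the input consists of grammars for $T^1$ and $T^2$ of total size $g$. After removing useless, empty and unit rules we have $g=O(n)$. An LZ77 parse with $z$ phrases can be converted into a grammar of size $O(z\log n)$ in $\Ot(z)$ time \cite{Rytter,KK20}, so all our upper bounds hold with $z$ in place of $g$.

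\subsection{Recompression}

Let $S^c=\#T^c\#$, where $\#\notin\Sigma$. A \emph{round} parses both strings into \emph{blocks} and replaces each block by a symbol, in such a way that two blocks get the same symbol iff they are equal. In a \emph{run round}, the blocks are the maximal runs of equal symbols. In a \emph{pair round}, the current alphabet is divided into left and right symbols. Every left symbol followed by a right symbol forms a block, and all other blocks have length one. In both cases, whether there is a block boundary between two adjacent symbols depends only on those two symbols. We denote by $S^c_h$ the result of $h$ rounds on $S^c$. Each symbol of $S^c_h$ \emph{expands} to a substring of $S^c$.

\begin{theorem}[\cite{Jez,I}]\label{thm:recompression}
In deterministic $\Ot(g)$ time we can choose $H=O(\log n)$ rounds such that $|S^1_H|=|S^2_H|=1$, and compute a grammar of size $\Ot(g)$ for every $S^c_h$, together with the run-length encoded block and the expansion length of every symbol. In the same time we can build a data structure that returns a character of $S^1S^2$, or the length of the longest common prefix or suffix of two of its substrings, in $O(\log n)$ time.
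\end{theorem}

We recall the construction, to make clear that it works with two start symbols. Before each round the rules are processed bottom-up. The leading and trailing symbols or runs that could belong to a block crossing the border of a nonterminal are moved into the rules that use this nonterminal. Every block then lies inside a rule, where it is replaced. The number of occurrences of nonterminals never grows, so a round adds $O(g)$ symbols. Run rounds and pair rounds alternate, and a greedy directed cut makes each pair round contract at least a quarter of all adjacent pairs. By adding idle rounds we assume $H\ge3$.

The \emph{neighborhood} of a position of $S^c_h$ is the window that extends for $2H$ symbols on each side of it, padded with blanks beyond the ends of the string. The next lemma is the counting method of \cite{Goto}.

\begin{lemma}\label{lem:reps}
In $\Ot(g)$ time we can select $\Ot(g)$ \emph{representative} positions in every $S^c_h$, each with a positive multiplicity and with the location of its expansion in $S^c$, so that the following holds. For every window, the multiplicities of the representatives with that neighborhood add up to the number of positions of $S^c_h$ with that neighborhood.
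\end{lemma}
\begin{proof}
Take a grammar in Chomsky normal form for the padded string. Every window has a lowest node of the derivation tree that covers it, and each node is the lowest for at most $4H$ windows. For each nonterminal, fix one node with that label and select the centers of its windows. Their multiplicity is the number of nodes with that label. These numbers, the locations of the fixed nodes, and the first and last $4H$ symbols of every nonterminal are computed by passes over the grammar in topological order.
\end{proof}

The \emph{weight} of a representative of multiplicity $\mu$ is $(\mu,0)$ if $c=1$, and $(0,\mu)$ if $c=2$.

\subsection{Circuits}

Let $\xi$ be a tuple of $d=O(1)$ variables, and let $\xi^v$ be the monomial with exponent vector $v\in\NN^d$. A \emph{circuit} is a directed acyclic graph whose sources are terms $\mu\xi^v$ with $\mu\in\NN$, and whose other gates add or multiply two polynomials. In particular there are no subtractions. A circuit is \emph{shallow} if its depth is $O(\log n)$. All polynomials that we build have degree and sum of coefficients at most $n^{O(1)}$.

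\begin{lemma}\label{lem:basic}
(a) If $\mu_i\in\NN$ and $v_i\in\NN^d$ are affine functions of $i\in[0..m-1]$, we can build a shallow circuit for $\sum_i\mu_i\xi^{v_i}$ in $O(\log n)$ time.
(b) Given a circuit for $P$ and a set of coordinates, we can build a circuit for the terms of $P$ whose exponent is nonzero in exactly those coordinates. Size and depth grow by constant factors.
\end{lemma}
\begin{proof}
(a) Reversing the sum if needed, we have $\mu_i=\mu_0+i\mu'$ with $\mu'\ge0$. We also have $v_i=v^*+iv^++(m-1-i)v^-$ with $v^*,v^+,v^-\in\NN^d$, where $v^*$ is the coordinatewise minimum of $v_0$ and $v_{m-1}$. It thus suffices to compute $F_m=\sum_{i<m}\xi^{iv^++(m-1-i)v^-}$, and the sum $G_m$ in which the $i$th term has coefficient $i$. If $m=s+t$, then
\[
F_m=\xi^{tv^-}F_s+\xi^{sv^+}F_t,\qquad G_m=\xi^{tv^-}G_s+\xi^{sv^+}(G_t+sF_t).
\]
Repeated halving produces at most two distinct indices per level of the recursion.

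(b) Replace each gate by $2^d$ gates, one for each support. Exponents are nonnegative, so the support of a product of two terms is the union of their supports.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $Q_1,\dots,Q_m$ be gates. After $O(m)$ preprocessing time, we can maintain under insertions and deletions a collection of subintervals of $[1..m]$, each carrying a vector in $\NN^d$. Let $v(j)$ be the sum of the vectors whose interval contains $j$. We can return $v(j)$ for any $j$, and a gate for $\sum_{j\in Y}\xi^{v(j)}Q_j$ for any interval $Y$. Each operation takes $O(\log m)$ time, and each gate returned lies $O(\log m)$ levels above the gates $Q_j$.
\end{lemma}
\begin{proof}
Build a balanced binary tree on $[1..m]$, and assign each interval to the $O(\log m)$ maximal nodes that it covers. A node stores the sum $v$ of the vectors assigned to it. It also stores a gate for $\xi^v$ times the sum of the gates of its children, or for $\xi^vQ_j$ if it is leaf $j$. An update affects $O(\log m)$ nodes, ancestors included. We create new gates for them from the current gates of their children, and we leave the old gates untouched. Depth therefore does not accumulate over updates. A query descends to the maximal nodes covered by $Y$, and it combines their gates with the monomials of their ancestors on the way back.
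\end{proof}

Suppose that we have $m$ column gates $Q'_i$, $m$ row gates $Q_j$, an interval $Y_i$ of rows for each column, and $O(m)$ rectangles carrying vectors in $\NN^d$. Let $v(i,j)$ be the sum of the vectors of the rectangles that contain $(i,j)$. By scanning the columns in order and keeping the active rectangles in the structure of Lemma \ref{lem:tree}, we obtain a gate for
\[
\sum_i Q'_i\sum_{j\in Y_i}\xi^{v(i,j)}Q_j
\]
in $O(m\log m)$ time and with $O(\log m)$ additional depth. We call this procedure a \emph{sweep}. It can also report $v(i,j)$ for given pairs, in $O(\log m)$ time each. Here and below, long sums are arranged as balanced trees.

\begin{lemma}\label{lem:eval}
Let $P=\sum_v\mu_v\xi^v$ be given by a shallow circuit with $m$ gates.
(a) In $\Ot(m)$ time we can compute exactly the moments $\sum_v\mu_vv^\alpha$ of any constant order $|\alpha|$, and the maximum of a fixed integer linear form over $\{v:\mu_v>0\}$.
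(b) Given $\tau\in\mathbb{Q}^d$ written with $B$ bits, we can compute in $m\cdot\poly(\log n,B)$ time all the numbers $M_\alpha(P)=\sum_v\mu_vv^\alpha e^{\tau\cdot v}$ with $|\alpha|\le B$, in floating point and with relative error $2^{-B}$.
\end{lemma}
\begin{proof}
Remove the gates that compute zero, and then those that do not feed the output. The degree and the sum of coefficients of every remaining gate are at most those of $P$. Moments are additive, and
\[
M_\alpha(QQ')=\sum_{\beta\le\alpha}\binom{\alpha}{\beta}M_\beta(Q)M_{\alpha-\beta}(Q').
\]
For $\tau=0$ and constant order these are integers of $O(\log n)$ bits. To maximize a linear form, replace $(+,\times)$ by $(\max,+)$. In (b) all numbers are nonnegative, so there is no cancellation. With mantissas of $B'$ bits, the error in the logarithm of a nonzero value is at most twice the largest such error at the inputs of its gate, plus $\poly(B)2^{-B'}$. Since the depth is $O(\log n)$, it suffices to use $O(B+\log n)$ bits for mantissas and exponents.
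\end{proof}

\section{Representing all substrings and their frequencies}\label{sec:main}

Let $\UU$ be the set of strings $aWb$, with $a,b\in\Sigma$ and $W\in\Sigma^*$, such that both $aW$ and $Wb$ occur. This set contains every substring and every minimal absent word of length at least two of either input, and $|\UU|\le n^3$. We call $W$ the \emph{infix} of $U=aWb$, and we define the \emph{signature}
\[
\sig(U)=\bigl(|U|,\ f(aWb),\ f(aW),\ f(Wb),\ f(W)\bigr)\in\NN^9 .
\]
The variable that records the length is denoted by $\xi_0$. For a range of lengths $K=[k_1..k_2]$, let
\[
P_K=\sum_{U\in\UU,\ |U|\in K}\xi^{\sig(U)} .
\]

\begin{theorem}\label{thm:main}
Given grammars of total size $g$ for $T^1$ and $T^2$, and a range $K$, we can build a shallow circuit for $P_K$ in deterministic $\Ot(g)$ time. If $K=\{k\}$ with $k\ge2$, we can also list in $\Ot(g)$ time the distinct signatures of the $k$-mers that occur, each with the number of $k$-mers that have it.
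\end{theorem}

The rest of this section proves the theorem. We first split every infix at a point that depends only on the infix. This lets us arrange the strings of $\UU$ in tables, called sheets, where frequencies are sums of few rectangles. Periodic infixes give rise to too many sheets, and we process those in batches.

\subsection{Cores}

Let $S$ be either $S^1$ or $S^2$. \emph{Cut} $i\in[0..|S|]$ lies between $S[i]$ and $S[i+1]$, and $S(i,j]$ is the substring between cuts $i$ and $j$. An \emph{occurrence} is a pair of cuts $1\le i\le j<|S|$. It \emph{spells} $W=S(i,j]$, and it has \emph{left letter} $S[i]$ and \emph{right letter} $S[j+1]$. The four frequencies in $\sig(aWb)$ count the occurrences that spell $W$ and have, respectively, letters $a$ and $b$, left letter $a$, right letter $b$, and any letters.

Let $C_h$ be the set of cuts at which the expansion of a symbol of $S_h$ begins or ends. Set $\lambda_0(i)=i$, $\rho_0(j)=j$, and
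\[
\lambda_{h+1}(i)=\min\{p\in C_{h+1}:p>\lambda_h(i)\},\qquad
\rho_{h+1}(j)=\max\{q\in C_{h+1}:q<\rho_h(j)\},
\]
where $\min\emptyset=+\infty$ and $\max\emptyset=-\infty$. These functions are nondecreasing in $i$ and $j$, so the sets
\[
I_h(p)=\{i\ge1:\lambda_h(i)=p\},\qquad J_h(q)=\{j<|S|:\rho_h(j)=q\}
\]
are intervals. We find a successor or a predecessor in $C_h$ by descending from the single symbol of $S_H$. Thus we can evaluate $\lambda_h$ and $\rho_h$, and invert them by binary search, in $\Ot(1)$ time.

The \emph{level} of an occurrence $(i,j)$ is the largest $h$ with $\lambda_h(i)\le\rho_h(j)$. It is less than $H$, because $C_H=\{0,|S|\}$. Writing $p=\lambda_h(i)$ and $q=\rho_h(j)$, the level is $h$ iff $p\le q$ and no cut of $C_{h+1}$ lies strictly between $p$ and $q$. The \emph{core} of the occurrence is the possibly empty string of symbols of $S_h$ between $p$ and $q$, and it lies inside one block. Its \emph{flanks} are $A=S(i,p]$ and $Z=S(q,j]$.

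\begin{lemma}\label{lem:core}
(a) Suppose that $(i,j)$ and $(i',j')$ spell the same string, possibly in different inputs, and that $\lambda_h(i)\le\rho_h(j)$. Then $\lambda_h(i')-i'=\lambda_h(i)-i$ and $\rho_h(j')-j'=\rho_h(j)-j$, and the same symbols of level $h$ lie between the two cuts in both occurrences. Hence level, core and flanks depend only on the string spelled.

(b) At most $h$ cuts of $C_h$ lie in $[i,\lambda_h(i))$. Hence, for $h<H$, the strings $S[i..p]$ with $i\in I_h(p)$ are determined by the $H$ symbols of the padded string $S_h$ that precede $p$, and they lie inside their expansion. The symmetric statement holds for $J_h(q)$.
\end{lemma}
\begin{proof}
(a) The case $h=0$ is trivial. If $\lambda_{h+1}(i)\le\rho_{h+1}(j)$, these are the first and the last cut of $C_{h+1}$ strictly between $\lambda_h(i)$ and $\rho_h(j)$. Whether such an interior cut of $C_h$ belongs to $C_{h+1}$ depends only on its two adjacent symbols, which by induction are the same in both occurrences. So the interior cuts of $C_{h+1}$ correspond. The blocks between them are equal, and they receive equal symbols.

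(b) A cut of $C_h$ in $[\lambda_l(i),\lambda_{l+1}(i))$, with $l<h$, belongs to $C_{l+1}$, so it equals $\lambda_l(i)$. This proves the bound. Whether $\lambda_h(i)=p$ depends only on the cuts of $C_0,\dots,C_h$ in $[i,p]$, and a symbol determines all cuts of lower levels inside its expansion.
\end{proof}

A string $W$ that occurs is \emph{short} if its core has fewer than $H$ symbols, and \emph{long} otherwise. Since $H\ge3$, a long string has core $\gamma^e$ for some symbol $\gamma$ and some $e\ge H$. Thus $W=AV^eZ$, where $V$ is the expansion of $\gamma$. Let $\ell=|V|$. We call $W$ \emph{periodic} if it is long and it has period $\ell$. Every other string that occurs is \emph{anchored}. The \emph{split} of an anchored string is $|A|$ if the string is short or if $AV$ does not have period $\ell$, and it is $|A|+e\ell$ otherwise.

\begin{lemma}\label{lem:flanks}
The flanks of a periodic string are shorter than $H\ell$.
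\end{lemma}
\begin{proof}
Take an occurrence $(i,j)$ of level $h$, and suppose that $i'=i+H\ell\le p$. The $h+1$ cuts $p,p+\ell,\dots,p+h\ell$ belong to $C_h$, so Lemma \ref{lem:core}(b) gives
\[
\lambda_h(i')\le\lambda_h(p)\le p+h\ell\le q=\rho_h(j).
\]
By periodicity, $(i',j)$ and $(i,j-H\ell)$ spell the same string. Lemma \ref{lem:core}(a) then gives $\lambda_h(i')=p+H\ell$, which contradicts $h<H$. The right flank is symmetric.
\end{proof}

We \emph{charge} a short occurrence of level $h$ to the position of $S_h$ that begins at $p$. We charge a long occurrence of level $h$ to the position of $S_{h+1}$ whose block contains its core. By Lemma \ref{lem:core}(b), the neighborhood of a position determines the multiset of triples (left letter, string spelled, right letter) of the occurrences charged to it. By Lemma \ref{lem:reps}, \emph{we obtain all frequencies exactly if we count only the occurrences charged to representatives, each with the weight of its representative}.

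A \emph{representative run} is a block $\gamma^E$ of $S_h$, with $E\ge H$, that corresponds to a representative of $S_{h+1}$. We denote its cuts in $C_h$ by $p_0<\dots<p_E$. We denote by $S(\alpha,\beta]$ the maximal extension of $S(p_0,p_E]$ with period $\ell$, which we find with two queries to the data structure of Theorem \ref{thm:recompression}. String $V$ has three disjoint occurrences in $S$, so it does not contain $\#$, and thus $1\le\alpha$ and $\beta<|S|$. For a long occurrence $(i,j)$ charged to the run, $AV$ has period $\ell$ iff $i\ge\alpha$, and $VZ$ has period $\ell$ iff $j\le\beta$.

\subsection{Sheets}

A \emph{name} is an element of $\Sigma\cup\{\#,\star\}$. The name $\star$ will stand for one distinguished extension of an infix. A \emph{side} is a pair $(X,a)$ of an interval $X\subseteq[0..n]$ and a name, such that $|X|=1$ unless $a=\star$. A \emph{record} $(X,a,Y,b,w)$ consists of a left side, a right side, and a weight $w\in\NN^2$. A \emph{sheet} is a list of records together with an integer \emph{offset} $o\ge2$.

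The \emph{heavy columns} of a sheet are the pairs $(x,\star)$ with $x\in[0..n]$. Its \emph{light columns} are the pairs $(x,a)$ with $a\in\Sigma$ such that $(\{x\},a)$ is the left side of a record. Rows are defined in the same way from right sides. The \emph{signature of the cell} in column $(x,a)$ and row $(y,b)$ consists of the length $o+x+y$ and of four sums of weights. All four range over records with $x\in X$ and $y\in Y$: those that agree with the cell in both names, those that agree in the left name, those that agree in the right name, and all of them. A cell is \emph{valid} if its second and third sums are nonzero vectors. The \emph{polynomial of the sheet} is the sum of the monomials of the valid cells whose length is in $K$. Note that adding more light columns or rows creates no valid cell.

\begin{lemma}\label{lem:sheet}
Given a sheet with $m\ge1$ records, we can build a shallow circuit for its polynomial in $\Ot(m)$ time. If $K=\{k\}$, we can list in $\Ot(m)$ time, with multiplicities, the signatures of the cells of length $k$ whose first sum is nonzero.
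\end{lemma}
\begin{proof}
Divide the heavy columns into $O(m)$ \emph{strips}, by cutting $[0..n]$ at the ends of the intervals of all left sides. Make each light column a strip of its own, and sort such strips by $x$. Do the same for the rows. We process separately the four combinations of one kind of column (heavy or light) and one kind of row. In each combination, a record contributes its weight to each of the four sums on a possibly empty rectangle of strips.

Let $X_i$ be the set of values of $x$ in column strip $i$, and define $Y_j$ likewise. Then $\max X_i\le\min X_{i+1}$ and $\max Y_j\le\min Y_{j+1}$. For each $i$, the strips $j$ such that all cells of the pair $(i,j)$ have length in $K$ form an interval. We obtain the contribution of these pairs by a sweep, with column gates $\sum_{x\in X_i}\xi_0^{o+x}$ and row gates $\sum_{y\in Y_j}\xi_0^y$ built by Lemma \ref{lem:basic}(a).

Every other pair that contributes has cells on both sides of one of the thresholds $k_1-\frac12$ and $k_2+\frac12$. If $i<i'$ and $j<j'$, no length in pair $(i,j)$ exceeds a length in pair $(i',j')$. Hence each threshold is crossed by at most one pair for each value of $j-i$. This gives $O(m)$ pairs, which we find by binary search in each column strip. Inside one pair the four sums are constant, and the number of cells of a given length is a piecewise affine function of the length with at most three pieces. So Lemma \ref{lem:basic}(a) gives the contribution of the pair. Finally, we discard the invalid cells with Lemma \ref{lem:basic}(b).

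Now let $K=\{k\}$. If the columns or the rows are heavy, the lengths in pair $(i,j)$ are strictly smaller than those in pair $(i',j')$. Thus only $O(m)$ pairs contain a cell of length $k$, and each yields one signature, whose multiplicity is computed in constant time. If both are light, a cell with a nonzero first sum is the only cell named by some record, so there are at most $m$ such cells. The sweep reports the sums in both cases.
\end{proof}

\subsection{Anchored infixes}

\begin{lemma}\label{lem:anchored}
Theorem \ref{thm:main} holds when restricted to the strings of $\UU$ whose infix is anchored.
\end{lemma}
\begin{proof}
A \emph{tile} $(I,u,J)$ is a set $I\times J$ of occurrences in one of the two strings, where $I$ and $J$ are intervals, such that every $(i,j)\in I\times J$ spells an anchored string with split $u-i$. We partition into tiles the anchored occurrences charged to each representative, and we give every tile the weight of its representative.

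Consider a representative of $S_h$ that begins at $p$. Its short occurrences form the tiles $(I_h(p),p,J_h(q))$, where $q$ ranges over those of the first $H$ cuts of $C_h$ from $p$ onwards such that no cut of $C_{h+1}$ lies strictly between $p$ and $q$. Next consider a representative run. By Lemma \ref{lem:core}(b), the interval $I_h(p_s)$ can contain a cut $i<\alpha$ only if $s<H$, and $J_h(p_{E-t})$ can contain a cut $j>\beta$ only if $t<H$. The long anchored occurrences of the run therefore form the tiles
\begin{gather*}
\bigl(\{i\in I_h(p_s):i<\alpha\},\ \ p_s,\ \ \{j<|S|:p_{s+H}\le\rho_h(j)\le p_E\}\bigr),\\
\bigl(\{i\ge\alpha:p_0\le\lambda_h(i)\le p_{E-t-H}\},\ \ p_{E-t},\ \ \{j\in J_h(p_{E-t}):j>\beta\}\bigr),
\end{gather*}
for $0\le s,t\le\min\{H-1,E-H\}$. We drop the empty tiles. There are $\Ot(g)$ tiles in total, and each is computed in $\Ot(1)$ time.

Let the \emph{left trie} store the reverse of $S(\min I,u]$ for every tile, and let the \emph{right trie} store $S(u,\max J]$ for every tile. In each trie, every internal node chooses as its heavy child a child with the most strings in its subtree. This partitions the nodes into heavy paths, and a path from the root meets $O(\log n)$ of them. We store the tries in compacted form, and we build them in $\Ot(g)$ time by sorting their strings with the data structure of Theorem \ref{thm:recompression}.

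An anchored string $W$ with split $x$ corresponds to two nodes: the reverse of $W[1..x]$ in the left trie, and the remaining $y=|W|-x$ characters in the right trie. These nodes are the same for all occurrences of $W$. Conversely, the two heavy paths that contain them and the depths $x,y$ determine $W$. We name a left letter of $W$ by $\star$ if it labels the edge from the left node to its heavy child, and by itself otherwise. Right letters are named in the same way. No edge is labeled by $\#$, so $\star$ always stands for a letter of $\Sigma$.

As $i$ ranges over the interval $I$ of a tile, the left node moves along a vertical path. We cut this path where it changes heavy path, and we separate the deepest node of each piece. At all other nodes the left letter is named $\star$. The pairs $(u-i,\text{name of }S[i])$ thus form $O(\log n)$ sides, each inside one heavy path. We do the same for $J$. Every combination of a left and a right side becomes a record with the weight of the tile, and the records that use the same two heavy paths form a sheet with offset $2$.

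All occurrences of $W$ are now counted in one sheet and at one pair $(x,y)$, where no other infix is counted. Hence the valid cells of all the sheets are in bijection with the strings of $\UU$ that have an anchored infix, and the bijection preserves signatures. The sheets have $\Ot(g)$ records in total, and we apply Lemma \ref{lem:sheet} to each of them.
\end{proof}

\subsection{Periodic infixes}

\begin{lemma}\label{lem:periodic}
Theorem \ref{thm:main} holds when restricted to the strings of $\UU$ whose infix is periodic.
\end{lemma}
\begin{proof}
Fix a level $h$ and a symbol $\gamma$ that has $m\ge1$ representative runs in the two strings. It suffices to process in $\Ot(m)$ time the periodic infixes of level $h$ whose core is a power $\gamma^e$. Such an infix determines, and is determined by, the numbers $e$, $x=|A|$ and $y=|Z|$. We name a left or right letter by $\star$ if it continues the period $\ell$, and by itself otherwise.

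For a representative run, let
\[
\LL_s=\{(p_s-i,\ \text{name of }S[i]) : i\in I_h(p_s),\ i\ge\alpha\}.
\]
The name is $\star$ unless $i=\alpha$, so $\LL_s$ consists of at most two sides. Define $\RR_t$ symmetrically from $J_h(p_{E-t})$ and $\beta$. For $e\ge H$, let \emph{layer $e$} be the sheet with offset $2+e\ell$ that contains the records $\LL_s\times\RR_t$, with the weight $w$ of the run, for every representative run and all $s,t\ge0$ with $s+t=E-e$. These records describe exactly the periodic occurrences with core $\gamma^e$ that are charged to the run. We thus need the sum of the polynomials of all layers. There can be $\Omega(n)$ layers.

By Lemma \ref{lem:core}(b), for $s\ge H$ the set $\LL_s$ is a single, possibly empty side $\LL_\infty=(X_\infty,\star)$ that depends neither on $s$ nor on the run. Likewise $\RR_t=\RR_\infty=(Y_\infty,\star)$ for $t\ge H$. After merging equal records, a run contributes the following to layer $e$:
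\begin{enumerate}
\item[(i)] $\LL_s\times\RR_t$ with weight $w$, for all $s,t<H$ with $s+t=E-e$;
\item[(ii)] $\LL_s\times\RR_\infty$ with weight $w$, for all $s<H$ with $e\le E-s-H$;
\item[(iii)] $\LL_\infty\times\RR_t$ with weight $w$, for all $t<H$ with $e\le E-t-H$;
\item[(iv)] $\LL_\infty\times\RR_\infty$ with weight $w\cdot\max\{0,E-e-2H+1\}$.
\end{enumerate}
Every layer therefore has $O(mH)$ records. By Lemma \ref{lem:flanks}, the valid cells of layer $e$ have lengths in $[e\ell+2..(e+2H)\ell]$. We call the layer \emph{inner} if this interval is contained in $K$. Only $O(H)$ other layers have an interval that meets $K$, and we apply Lemma \ref{lem:sheet} to each of them. If $K=\{k\}$ there are no inner layers, and this proves the claim about listing.

For the inner layers we use one common set of strips, defined as in Lemma \ref{lem:sheet} from the sides of all sets $\LL_s$ and $\RR_t$ with $s,t\le H$. We divide the column strips into at most six \emph{groups}, according to whether they are heavy or light, and to whether they lie before, inside or after $X_\infty$. We divide the row strips in the same way using $Y_\infty$, and we fix one group of columns and one group of rows. Each of the four rectangles of a record of type (ii) contains either all rows of the group or none. The record thus acts by adding vectors to intervals of columns. Similarly, a record of type (iii) adds vectors to intervals of rows, and a record of type (iv) adds the same vector to all cells.

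Call $e$ \emph{critical} if $E-2H\le e\le E$ for some representative run. Partition the values from $H$ to the largest $E$ into $O(mH)$ \emph{phases}: each critical value is a phase, and so is each maximal interval of other values. Records of type (i) appear only at critical values, and there are $O(mH^2)$ of them over all layers. During a phase the records of types (ii) and (iii) do not change, and the weights of type (iv) are affine in $e$.

We process the phases by decreasing $e$, using two instances of Lemma \ref{lem:tree}. The first is on the column gates $\sum_{x\in X_i}\xi_0^x$, and it stores the current records of type (ii). The second is on the row gates $\sum_{y\in Y_j}\xi_0^y$, and it stores those of type (iii). Each of these $O(mH)$ records is inserted once.

Consider a phase that contains an inner layer and has $m'\ge0$ records of type (i). We cut the columns and the rows at the borders of the rectangles of these records, and we query the two structures for a gate for each of the $O(m'+1)$ resulting intervals. A sweep over these gates and rectangles takes $\Ot(m'+1)$ time. It gives a gate $Q$ that sums the monomials of all cells in the two groups, omitting only the offset and the records of type (iv). The omitted part is a vector $v_e\in\NN^9$ that is the same for all these cells and is affine in $e$. The phase thus contributes $Q\cdot\sum_e\xi^{v_e}$, where $e$ ranges over the inner layers of the phase. These form an interval, so Lemma \ref{lem:basic}(a) provides the second factor.

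We add the contributions of all phases and all pairs of groups, and we discard the invalid cells with Lemma \ref{lem:basic}(b). The total time is $\Ot(m)$. A path in the circuit crosses a constant number of constructions of depth $O(\log n)$, so the circuit is shallow.
\end{proof}

Every infix is either anchored or periodic. Theorem \ref{thm:main} follows by adding the circuits of Lemmas \ref{lem:anchored} and \ref{lem:periodic}, and by merging equal signatures in their lists.

The set $\UU$ does not contain strings of length one. At most $g$ letters occur, and their frequencies can be read from the grammars in $\Ot(g)$ time, so we add the contribution of single letters to the sums below without further mention. Statements about a cosine assume that both vectors are nonzero.

\section{Kernels and complexity measures for one length}

Let $\TT^c_k$ be the vector with components $f_c(W)$ for $W\in\Sigma^k$. The \emph{$k$-mer kernel} $\kappa_k$ is the cosine of $\TT^1_k$ and $\TT^2_k$. The \emph{joint spectrum} of order $k$ lists the distinct nonzero pairs $f(W)$ with $W\in\Sigma^k$, each with the number of $k$-mers that have it. We obtain it by projecting the list in Theorem \ref{thm:main} onto two coordinates:

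\begin{corollary}\label{cor:kmer}
Given grammars of total size $g$ and any integer $k\ge1$, we can compute the joint spectrum of order $k$ in $\Ot(g)$ time. Hence, for every function $\varphi$ with $\varphi(0,0)=0$, we can compute $\sum_{W\in\Sigma^k}\varphi(f_1(W),f_2(W))$ with $\Ot(g)$ arithmetic operations and evaluations of $\varphi$.
\end{corollary}

This covers $\kappa_k$, every $p$-norm of $\TT^1_k-\TT^2_k$, the Jaccard index of the two sets of $k$-mers, and the number of $k$-mers of each frequency, which is row $k$ of the \emph{$k$-mer profile}. It also covers the \emph{$k$-th order empirical entropy} of $T^c$. With the conventions of \cite{BC} this equals $(G_k-G_{k+1})/n_c$, where $G_k=\sum_{|W|=k}f_c(W)\log f_c(W)$.

The algorithms of \cite{BC} handle a whole range of values of $k$ in one pass. In compressed time we can do so approximately:

\begin{corollary}
Given grammars of total size $g$ and $\epsilon\in(0,1)$, we can compute in $\Ot(g/\epsilon)$ time a step function with $O(\epsilon^{-1}\log n)$ steps that is within a factor $1+\epsilon$ of $\kappa_k$ for every $1\le k<\min\{n_1,n_2\}$.
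\end{corollary}
\begin{proof}
Each of $N$, $D^1$ and $D^2$ counts pairs of positions at which equal $k$-mers start. It is thus a nonincreasing function of $k$ with values in $[0..n^2]$. For each of the three functions and each power of $1+\epsilon/4$ in $[1,n^2]$, we find the last $k$ at which the function reaches that power, by binary search with Corollary \ref{cor:kmer}. This determines each function within a factor $1+\epsilon/4$, and it determines where the function is zero.
\end{proof}

Exact values for many $k$ appear to cost more. In the \emph{3SUM} problem we are given three sets of $m$ integers of absolute value $m^{O(1)}$, and we must decide whether $a+b=c$ for some elements $a,b,c$ taken one from each set. Subquadratic algorithms were found recently \cite{AV}, but the best published exponent is above $1.9$ \cite{ThreeSum}. We call a task \emph{3SUM-hard} if, for every $\theta\ge1$, solving it in $\Ot(g^\theta)$ time solves 3SUM in $O(m^\theta\,\mathrm{polylog}\,m)$ time.

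\begin{theorem}
Computing the inner product of $\TT^1_k$ and $\TT^2_k$ for a given list of $O(g)$ values of $k$ is 3SUM-hard.
\end{theorem}
\begin{proof}
By shifting, we can assume that the sets are $A,B,C\subseteq[1..u]$ with $u=m^{O(1)}$. Let
\[
T^1=\prod_{a\in A}\mathtt{0}^a\mathtt{1}\mathtt{2}^u\mathtt{3},\qquad T^2=\prod_{b\in B}\mathtt{0}^u\mathtt{1}\mathtt{2}^b\mathtt{4}.
\]
These strings have grammars of size $O(m\log m)$. The contributions of $\mathtt{0}^k$ and $\mathtt{2}^k$ to the inner product are computed in $O(\log m)$ time from prefix sums of the sorted sets. The remainder $M_k$ comes from the $k$-mers $\mathtt{0}^x\mathtt{1}\mathtt{2}^y$, and
\[
\sum_kM_kt^{k-1}=\sum_{a\in A,\,b\in B}\frac{(1-t^{a+1})(1-t^{b+1})}{(1-t)^2}.
\]
Hence $M_{c+3}-2M_{c+2}+M_{c+1}$ is the number of pairs with $a+b=c$, minus $m$ for each of the sets $A,B$ that contains $c+1$. So $3m$ values of $k$ decide the instance.
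\end{proof}

A stronger obstacle arises when $k$-mers are weighted by their characters. Let $q$ be a probability distribution on $\Sigma$, let $q(W)=\prod_iq(W[i])$, and let $m_c=n_c-k$. The following statistic \cite{Reinert} is computed in \cite{BC} with the same traversal as the $k$-mer kernel:
\[
D_2^*=\sum_{W\in\Sigma^k}\frac{(f_1(W)-m_1q(W))(f_2(W)-m_2q(W))}{\sqrt{m_1m_2}\,q(W)} .
\]

\begin{theorem}
Given grammars for $T^1$ and $T^2$ and an integer $k$, computing $D_2^*$ in floating point with relative error $n^{-2}$ is $\#\mathrm{P}$-hard, even for a fixed distribution on three letters.
\end{theorem}
\begin{proof}
Computing the Hamming distance of two binary strings $X,Y$ of length $m$, given by grammars, is $\#\mathrm{P}$-hard \cite{Lifshits}. Let $d_{ab}$ be the number of positions $j$ with $X[j]=a$ and $Y[j]=b$. Obtain $X'$ and $Y'$ by the substitution $\mathtt{0}\mapsto\mathtt{01}$, $\mathtt{1}\mapsto\mathtt{10}$. Set $T^1=T^2=X'\mathtt{2}Y'$, $k=2m+1$, $q(\mathtt{0})=1/2$ and $q(\mathtt{1})=q(\mathtt{2})=1/4$.

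The $k$-mers that occur are the $k$ distinct strings $W_i=X'[i+1..2m]\,\mathtt{2}\,Y'[1..i]$ with $i\in[0..2m]$. We have $1/q(W_i)=2^{3m+2}$ for even $i$, and $1/q(W_{2j-1})=2^{3m+2+Y[j]-X[j]}$. Therefore
\[
D_2^*=\frac1k\sum_i\frac1{q(W_i)}-k=\frac{2^{3m+2}}{k}\Bigl(k+d_{01}-\frac{d_{10}}2\Bigr)-k .
\]
The number in parentheses is a multiple of $1/2$ and it is at most $n$, so for large $m$ the approximation determines it. The difference $d_{01}-d_{10}$ is obtained by counting the ones in $X$ and $Y$, and the two values give $d_{01}+d_{10}$.
\end{proof}

\section{Kernels and complexity measures over all lengths}

Let $\TT^c_K$ be the vector with components $f_c(W)$ for all $W$ with $|W|\in K$. For $K=[1..n]$, the cosine of $\TT^1_K$ and $\TT^2_K$ is the \emph{substring kernel}. The \emph{minimal absent words kernel} is the cosine, or the Jaccard index, of the indicator vectors of the minimal absent words of the two strings. A \emph{class} is the set of strings of $\UU$ that have length in $K$ and a prescribed set of zero coordinates in their signature. There are $O(1)$ classes, and Theorem \ref{thm:main} and Lemma \ref{lem:basic}(b) give a shallow circuit for each of them.

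\begin{corollary}\label{cor:exact}
Given grammars of total size $g$ and a range $K$, we can compute exactly in $\Ot(g)$ time the sum of $\pi(|W|,f_1(W),f_2(W))$ over all $W$ that occur and have length in $K$, for any fixed integer polynomial $\pi$. In the same time we can compute $\|\TT^1_K-\TT^2_K\|_\infty$, and the number of minimal absent words with length in $K$ of $T^1$, of $T^2$, and of both.
\end{corollary}
\begin{proof}
Whether $aWb$ occurs depends only on its class. So does whether it is a minimal absent word of $T^c$, which means $f_c(aWb)=0$, $f_c(aW)>0$ and $f_c(Wb)>0$. We apply Lemma \ref{lem:eval}(a) to the relevant classes, using the linear forms $\pm(f_1-f_2)$ for the infinity norm.
\end{proof}

This gives the substring kernel, the minimal absent words kernel, and the $p$-norm of $\TT^1_K-\TT^2_K$ for every fixed even $p$. Many other measures involve ratios, roots or logarithms of frequencies. Such functions do not decompose over the product gates of a circuit, and there can be too many distinct signatures to list. We reduce them to functions that do decompose.

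Let $r$ be a constant. We call $\varphi:[1,\infty)^r\to\mathbb{R}$ \emph{smooth} if, given $u\in\NN^r$ and $B$, we can compute a rational polynomial that differs from $\varphi$ by at most $2^{-B}$ on the box $\prod_j[2^{u_j},2^{u_j+2}]$, where the degree and the running time are polynomial in $B+\max_ju_j$. The functions $\log y$ and $y^\theta$, for fixed rational $\theta$, are smooth, since their Taylor series at the center of a box converge geometrically on the box. So is $\epsilon^y$ for fixed rational $\epsilon\in(0,1)$: either it is below $2^{-B}$ on the box, or $y=O(B)$ on the box and $O(B)$ terms of its series suffice. A smooth function is bounded by $2^{\poly(1+\max_ju_j)}$ on each box, so sums and products of smooth functions are smooth.

\begin{theorem}\label{thm:smooth}
Let $\varphi$ be a fixed smooth function. Suppose that we are given grammars of total size $g$, a class $\mathcal{V}$, and integer affine forms $L=(L_1,\dots,L_r)$ with coefficients of absolute value $n^{O(1)}$, such that $L_j(\sig(U))\ge1$ for all $j$ and all $U\in\mathcal{V}$. Then we can compute $\sum_{U\in\mathcal{V}}\varphi(L(\sig(U)))$ with additive error $2^{-B}$ in deterministic $g\cdot\poly(\log n,B)$ time.
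\end{theorem}
\begin{proof}
In this proof, $\poly$ stands for $\poly(\log n,B)$. All arguments of $\varphi$ lie in $\Omega=[1,2^M]^r$ for some $M=O(\log n)$. Let $\eta=2^{-B}/(4n^3)$. For every $u\in[0..M]^r$, compute a polynomial $\pi_u$ that is within $\eta$ of $\varphi$ on the box of $u$. From their coefficients we get a bound $\Pi\le2^{\poly}$ on $|\varphi|$ and on every $|\pi_u|$ over the whole of $\Omega$.

We glue these polynomials with weights that are themselves made of polynomials and exponentials. For an integer $D$ to be chosen, let
\[
G(t)=e^{-t}\sum_{i<D}\frac{t^i}{i!}
\]
be the probability that a Poisson variable of mean $t$ is less than $D$. This function decreases in $t$. By the Chernoff bounds there is $\delta\le e^{-D/100}$ such that $G(t)\ge1-\delta$ for $t\le2D/3$, and $G(t)\le\delta$ for $t\ge4D/3$. Set
\[
G_{-1}(y)=0,\qquad G_i(y)=G\Bigl(\frac{Dy}{3\cdot2^i}\Bigr),\qquad \psi_i=G_i-G_{i-1}\qquad(0\le i\le M).
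\]
Then $G_i(y)\ge1-\delta$ for $y\le2^{i+1}$, and $G_i(y)\le\delta$ for $y\ge2^{i+2}$. It follows that on $[1,2^M]$ the functions $\psi_i$ are nonnegative, that their sum $G_M$ lies in $[1-\delta,1]$, and that $\psi_i\le\delta$ outside $[2^i,2^{i+2}]$.

Let $\Psi_u(y)=\prod_j\psi_{u_j}(y_j)$ and $\tilde\varphi=\sum_u\Psi_u\pi_u$. For $y\in\Omega$, separating the boxes that contain $y$ from the others gives
\[
|\tilde\varphi(y)-\varphi(y)|\le\sum_u\Psi_u(y)|\pi_u(y)-\varphi(y)|+\Bigl(1-\sum_u\Psi_u(y)\Bigr)|\varphi(y)|\le\eta+2\Pi\delta(M+1)^r+r\delta\Pi .
\]
This is at most $2\eta$ for some $D\le\poly$. Since $|\mathcal{V}|\le n^3$, replacing $\varphi$ by $\tilde\varphi$ changes the sum by at most $2^{-B-1}$.

Function $\tilde\varphi$ is a sum of $(M+1)^r$ terms $e^{-t\cdot y}\pi(y)$. Here $t\ge0$ is a rational vector and $\pi$ is a rational polynomial of degree $\poly$, and all coefficients have $\poly$ bits. The number of variables is constant, so we can substitute $y=L(v)$ and expand in $\poly$ time. The required sum becomes a linear combination, with coefficients of $\poly$ bits, of $\poly$ numbers of the form
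\[
\sum_{U\in\mathcal{V}}\sig(U)^\alpha\,e^{-t\cdot L(\sig(U))},\qquad|\alpha|\le\poly .
\]
Each such number is $e^{-t\cdot L(0)}$ times a moment that Lemma \ref{lem:eval}(b) computes from the circuit of $\mathcal{V}$. Each is at most $n^{3+|\alpha|}$, because $t\cdot L(\sig(U))\ge0$. A relative error of $2^{-\poly}$ in these numbers thus gives an additive error of at most $2^{-B-1}$ in their combination.
\end{proof}

The theorem applies to the usual length weights \cite{VS}, and to nonlinear measures of the kind studied in \cite{RL}:

\begin{corollary}
Given grammars of total size $g$ and a range $K$, we can compute the following with error $2^{-B}$ in $g\cdot\poly(\log n,B)$ time:
(a) the cosine of the vectors with components $|W|^\theta\epsilon^{|W|}f_c(W)$ for $|W|\in K$, for fixed rationals $\theta$ and $\epsilon\in(0,1]$;
(b) the sums, over all $W$ that occur and have length in $K$, of the Hellinger, $\chi^2$ and Jensen-Shannon terms
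\[
\bigl(\sqrt{f_1}-\sqrt{f_2}\bigr)^2,\qquad\frac{(f_1-f_2)^2}{f_1+f_2},\qquad f_1\log\frac{2f_1}{f_1+f_2}+f_2\log\frac{2f_2}{f_1+f_2},
\]
where $f_c=f_c(W)$.
\end{corollary}
\begin{proof}
On each class, every summand is a smooth function of those forms among $|W|$, $f_1$, $f_2$ and $f_1+f_2$ that are positive on the class. In (a) we replace $\epsilon^{|W|}$ by $\epsilon^{|W|-k_1+1}$, which uses one more positive form and does not change the cosine. The strings of length $k_1$ then guarantee $D^c\ge n^{-O(1)}$, so it suffices to compute $N$, $D^1$ and $D^2$ with error $2^{-B}n^{-O(1)}$.
\end{proof}

Some condition on $\varphi$ is needed in Theorem \ref{thm:smooth}, unless 3SUM can be solved in near-linear time. The function $|f_1-f_2|$ is already an obstacle, although Corollary \ref{cor:kmer} handles it for each single length.

\begin{theorem}
Computing $\|\TT^1_K-\TT^2_K\|_1$ exactly for $K=[1..n]$ is 3SUM-hard.
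\end{theorem}
\begin{proof}
After negating the third set, we want the number $R$ of triples $s,t,q\in[1..m]$ with $a_s+b_t+c_q=0$, where $m\ge2$ and all values lie in $[-u..u]$. Let $V=1\,2\cdots m$. A nonempty substring $W$ of the bi-infinite repetition of $V$ is identified by its first letter $s$, its last letter $t$, and the number $q$ of occurrences in $W$ of the pair $m\,1$. All pairs $s,t$ are possible when $q\ge1$. Set $c_0=2u+1$. Define $F(W)=a_s+b_t+c_q$ if $q\le m$, and $F(W)=0$ otherwise. Exactly $R$ strings with $q\le m$ have $F(W)=0$.

Let $W_{x,y}$ be the periodic extension of $W$ by $x$ letters to the left and $y$ letters to the right, and let
\[
\omega(W)=F(W)-F(W_{1,0})-F(W_{0,1})+F(W_{1,1}).
\]
By telescoping, $F(W)=\sum_{x,y\ge0}\omega(W_{x,y})$. This is the sum, over all $W'$, of $\omega(W')$ times the number of occurrences of $W$ in $W'$. If $s>1$ and $t<m$, the four strings in the definition of $\omega(W)$ have the same $q$, and $\omega(W)=0$. If exactly one of $s=1$ and $t=m$ holds, the terms still cancel unless $q=m$. Moreover $\omega(W)=0$ for $q>m$. Thus $\omega$ is nonzero on only $O(m)$ strings.

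Let $\$_0,\$_1,\$_2$ be new letters. Let $X$ be the concatenation of the strings $(W\$_0)^{\omega(W)}$ with $\omega(W)>0$, and let $Y$ be the concatenation of the strings $(W\$_0)^{-\omega(W)}$ with $\omega(W)<0$. With nonterminals for the prefixes, the suffixes and the powers of $V$, both have grammars of size $O(m\log m)$. For $j\in\{0,1,2\}$, let $\Delta_j$ be the norm in the statement for
\[
T^1=X\,\$_1\,V^{m+j},\qquad T^2=Y\,\$_2\,V^{m+1}.
\]
The strings that contain $\$_1$ contribute $(|X|+1)(m(m+j)+1)$, which is affine in $j$. The contribution of all other strings that contain a new letter does not depend on $j$. Every remaining string $W$ that occurs is a substring of the repetition of $V$. For such a string, $f_1(W)-f_2(W)$ equals $F(W)+j-1$ if $q\le m$, it equals $\max\{0,j-1\}$ if $q=m+1$, and it is zero otherwise. For an integer $x$, the value $|x-1|-2|x|+|x+1|$ is $2$ if $x=0$ and zero otherwise. Hence $\Delta_0-2\Delta_1+\Delta_2=2R+m^2$.
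\end{proof}

\section{Kernels with Markovian corrections}

Composition vectors used in phylogeny replace the frequency of a string by its deviation from the prediction of a Markov model \cite{Qi,AD,BC}. For a string $W$ that occurs in $T^c$, let $p_c(W)=f_c(W)/(n_c-|W|)$. The prediction for $U=aWb$ is $\tilde p_c(U)=p_c(aW)p_c(Wb)/p_c(W)$. If $U$ occurs in $T^c$ and has length $k$, its \emph{score} is
\[
\zeta_c(U)=\frac{p_c(U)}{\tilde p_c(U)}-1=\frac{(n_c-k+1)^2}{(n_c-k)(n_c-k+2)}\cdot\frac{f_c(aWb)\,f_c(W)}{f_c(aW)\,f_c(Wb)}-1 .
\]
The score of $aWb$ is $-1$ if it is a minimal absent word of $T^c$, and all other strings have score zero. The \emph{kernel with Markovian corrections} is the cosine of the two vectors of scores.

\begin{theorem}\label{thm:markov}
Given grammars of total size $g$ and a range $K$, we can compute the kernel with Markovian corrections, restricted to the lengths in $K$, with error $2^{-B}$ in deterministic $g\cdot\poly(\log n,B)$ time.
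\end{theorem}
\begin{proof}
Every string with a nonzero score belongs to $\UU$, and its class tells which case of the definition applies for $c=1$ and for $c=2$. If the strings of a class occur in $T^c$, then their four frequencies in $T^c$ and the numbers $n_c-k$, $n_c-k+1$ and $n_c-k+2$ are affine forms of the signature with value at least one. Thus $\zeta_1\zeta_2$, $\zeta_1^2$ and $\zeta_2^2$ are smooth functions of such forms on every class, and Theorem \ref{thm:smooth} computes $N$, $D^1$ and $D^2$. A nonzero score is a fraction with denominator at most $n^4$, so $D^c$ is either zero or at least $n^{-8}$. An error of $2^{-B}n^{-O(1)}$ in the three sums is therefore enough to test whether the cosine is defined, and to compute it.
\end{proof}

The same predictions are used to choose $k$ from the data. Let $\kappa$ again denote the cosine, and set $\chi_c(U)=p_c(U)\log(1+\zeta_c(U))$ if $U$ occurs in $T^c$, and $\chi_c(U)=0$ otherwise. The sum of $\chi_c$ over all $k$-mers is the Kullback-Leibler divergence between observed and predicted probabilities. A value $k$ is accepted as an upper bound on the useful lengths when the total divergence over all lengths from $k$ onwards is below a threshold \cite{Sims,BC}. The \emph{KL-divergence kernel} of \cite{BC} is the value of $\kappa$ for the vectors with components $\KL_c(W)=\sum_{a,b\in\Sigma}\chi_c(aWb)$. This is the only kernel for which our bound depends on the size of the alphabet.

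\begin{corollary}
Given grammars of total size $g$ and a range $K$, we can compute $\sum_{U\in\UU,\,|U|\in K}\chi_c(U)$ with error $2^{-B}$ in $g\cdot\poly(\log n,B)$ time. We can compute the sums $N$, $D^1$ and $D^2$ of the KL-divergence kernel with error $2^{-B}$ in $\sigma^2g\cdot\poly(\log n,B)$ time.
\end{corollary}
\begin{proof}
The logarithm in $\chi_c$ is a signed sum of logarithms of the forms used in Theorem \ref{thm:markov}, so the first claim follows from Theorem \ref{thm:smooth}.

For the second claim, fix two names $a',b'\in\Sigma\cup\{\star\}$. Extend the signature of a cell by three more sums over the records with $x\in X$ and $y\in Y$: those with names $a'$ and $b'$, those with left name $a'$, and those with right name $b'$. A record contributes to each new sum either nowhere, or on the same rectangle on which it contributes to the fourth sum. The circuit construction of Section \ref{sec:main} and the proof of Theorem \ref{thm:smooth} thus apply unchanged, with $15$ variables.

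The new coordinates of $aWb$ are $f(a'Wb')$, $f(a'W)$ and $f(Wb')$, where each name is read as the letter that it denotes for the infix $W$. A name that denotes no letter gives frequency zero. Every extension of $W$ has exactly one name, so for $c,c'\in\{1,2\}$
\[
\sum_W\KL_c(W)\KL_{c'}(W)=\sum_{a',b'}\ \sum_{aWb\in\UU}\chi_c(aWb)\,\chi_{c'}(a'Wb').
\]
We compute each of the $(\sigma+1)^2$ inner sums by Theorem \ref{thm:smooth}, with error $2^{-B}/(\sigma+1)^2$.
\end{proof}

\end{document}
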